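\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{A Liouville theorem for spacelike graphs with periodic mean curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the entire spacelike solutions of
\[
\dv\frac{Du}{\sqrt{1-|Du|^2}}=H(x)\quad\text{in }\R^n
\]
for every bounded periodic function $H$ and every $n\ge2$. If $H$ has mean zero, each solution is the sum of an affine function and a periodic function. This extends the theorem of Calabi and Cheng--Yau for $H=0$, and it requires no uniform gradient bound, completeness or smallness. In Born--Infeld electrostatics, it says that every field of a bounded, neutral, periodic charge density is periodic. The main step is a flatness estimate at large scales that is uniform over all Lorentz frames.

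If $H$ has positive mean, the solutions correspond bijectively to the lower semicontinuous functions on the sphere that are finite at two or more points. This extends the theorem of Bonsante--Seppi--Smillie for constant $H$. It holds for every bounded $H$, periodic or not, whose averages over balls of some fixed radius have a positive lower bound.
\end{abstract}

\section{Introduction}

Several classical rigidity theorems for elliptic equations remain true in a periodic medium, once polynomials are replaced by their periodic corrections. Avellaneda--Lin \cite{AL89} proved this for solutions of polynomial growth of linear equations in divergence form. Moser--Struwe \cite{MS} treated solutions of linear growth of nonlinear variational equations. Both results assume uniform ellipticity. For the Monge--Amp\`ere equation, Caffarelli--Li \cite{CL} obtained a periodic version of the J\"orgens--Calabi--Pogorelov theorem. There nothing is assumed at infinity, and the ellipticity of the equation along the solution has to be controlled in the proof.

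Another theorem with no hypothesis at infinity comes from Lorentzian geometry. Calabi \cite{Cal} for $n\le4$, and Cheng--Yau \cite{CY} for all $n$, proved that the entire maximal spacelike graphs in Minkowski space $\R^{n,1}$ are hyperplanes. This is the case $H=0$ of the equation
\begin{equation}\label{eq:main}
\dv\frac{Du}{\sqrt{1-|Du|^2}}=H(x)\quad\text{in }\R^n .
\end{equation}
When $H$ is a positive constant there are many entire solutions. They were studied by Treibergs \cite{Tr} and Choi--Treibergs \cite{CT}, and classified by Bonsante--Seppi--Smillie \cite{BSS}. We ask what becomes of these two classifications when
\begin{equation}\label{eq:periodic}
H\in L^\infty(\R^n),\qquad H(x+k)=H(x)\quad\text{for all }k\in\Z^n .
\end{equation}

Equation \eqref{eq:main} also governs the electrostatic potential of the charge density $-H$ in the theory of Born--Infeld \cite{BI}. Periodic charges model a crystal; see Gibbons \cite{Gib}. In these terms, the first question is whether a neutral crystal can carry a field that is not periodic.

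For variable $H$, Bartnik--Simon \cite{BS} solved the Dirichlet problem with bounded data. Solutions that decay at infinity and rough data are treated in \cite{BDP,BIMM,DM}, and entire radial graphs in \cite{CIM}. For periodic $H$, the argument of Moser--Struwe classifies the solutions with $\sup|Du|<1$. We know of no published classification for nonconstant periodic $H$ without this assumption. We give one here for all $H$ satisfying \eqref{eq:periodic}.

\subsection{Main results}

Throughout, $n\ge2$, $B_r$ is the open ball of radius $r$ about the origin of $\R^n$, and $\langle f\rangle$ is the mean of a periodic function $f$.

\begin{Definition}
A \emph{solution} of \eqref{eq:main} in an open set is a $C^1$ function with $|Du|<1$ at every point that satisfies the equation in the sense of distributions. It is \emph{entire} if the open set is $\R^n$.
\end{Definition}

We first describe the solutions with periodic gradient.

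\begin{Theorem}\label{thm:exist}
Let $H$ satisfy \eqref{eq:periodic} and $\langle H\rangle=0$. For each $p\in B_1$ there is a unique $\Z^n$-periodic function $v_p$ of mean zero such that $u_p=p\cdot x+v_p$ solves \eqref{eq:main}. Moreover,
\[
|v_p|\le C\sqrt{1-|p|^2},\qquad C^{-1}(1-|p|^2)\le1-|Du_p|^2\le C(1-|p|^2),
\]
where $C$ depends only on $n$ and $\|H\|_{L^\infty}$.
\end{Theorem}

Our main theorem says that there are no others.

\begin{Theorem}\label{thm:zero}
Let $H$ satisfy \eqref{eq:periodic} and $\langle H\rangle=0$. Then every entire solution of \eqref{eq:main} equals $u_p+c$ for some $p\in B_1$ and $c\in\R$.
\end{Theorem}

In particular, every entire solution has $\sup|Du|<1$, and its graph is complete.

For nonzero mean, the classifying object is the \emph{null support function}
\[
\varphi_u(e)=\sup_{x\in\R^n}\big(e\cdot x-u(x)\big)\in\R\cup\{+\infty\},\qquad e\in\mathbb S^{n-1}.
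\]
It records the null hyperplanes that lie below the graph. In this case we do not need periodicity, but only that
\begin{equation}\label{eq:average}
H\in L^\infty(\R^n),\qquad \frac1{|B_{r_0}|}\int_{B_{r_0}(x)}H\ge\lambda\quad\text{for all }x\in\R^n
\end{equation}
for some $r_0,\lambda>0$.

\begin{Theorem}\label{thm:positive}
Let $H$ satisfy \eqref{eq:average}. Then $u\mapsto\varphi_u$ is a bijection from the entire solutions of \eqref{eq:main} onto the lower semicontinuous functions $\mathbb S^{n-1}\to\R\cup\{+\infty\}$ that are finite at two or more points. Two entire solutions satisfy $u_1\le u_2$ if and only if $\varphi_{u_1}\ge\varphi_{u_2}$.
\end{Theorem}

For constant $H$, this bijection is \cite[Theorem B]{BSS}. Condition \eqref{eq:average} allows $H$ to be discontinuous and to change sign.

\begin{Remark}
A bounded periodic $H$ with $\langle H\rangle>0$ satisfies \eqref{eq:average}, and the case $\langle H\rangle<0$ follows on replacing $u$ by $-u$. So Theorems \ref{thm:zero} and \ref{thm:positive} together cover all $H$ in \eqref{eq:periodic}. We do not treat point charges. For measure data, minimizers of the Born--Infeld action may fail to solve the equation \cite{BIMM}.
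\end{Remark}

\subsection{Main difficulties and ideas of the proof}

Equation \eqref{eq:main} loses uniform ellipticity as $|Du|\to1$, and a blow-down of an entire solution might a priori be a null hyperplane. The proof of Cheng--Yau uses the Simons identity, which for variable $H$ contains derivatives of $H$ with no sign. Homogenization does not lead back to their theorem either, because the effective equation is anisotropic in general; see Section \ref{sec:example}.

We apply a Lorentz transformation at each large scale so that the graph is far from null at that scale. These transformations are not known to stay bounded, and they distort the lattice. However, in the rest frame of any spacelike hyperplane the lattice is only contracted. This gives estimates for the periodic solutions that are uniform up to the light cone. It follows that the effective equations in all frames belong to a single compact class. For this class we prove that an entire solution is either null or locally uniformly spacelike. Hence the graph is nearly flat at arbitrarily large scales, and an iteration carries the flatness down to the size of the period.

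The technique of normalizing by a noncompact symmetry group, with estimates that are uniform in the distorted lattice and hold only above its scale, is used for the Monge--Amp\`ere equation by Caffarelli--Li \cite{CL} and Jin--Li--Tran--Tu \cite{JLTT}. Our gradient estimate combines the light cone barriers of \cite{BS} with the two-point method of Ishii--Lions \cite{IL}. We also use the perturbed test functions of Evans \cite{Ev}, reflection coupling \cite{LR}, and improvement of flatness by compactness, as in Avellaneda--Lin \cite{AL87} and Savin \cite{Sav}.

Theorem \ref{thm:positive} rests on a bound for the proper time between the graph and certain points in its past. For constant $H$, such a bound follows by comparison with a hyperboloid. Pointwise comparison fails when $H$ changes sign, and we replace it by a differential inequality for the volume between the graph and a family of hyperboloids.

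Section \ref{sec:gradient} contains the gradient estimate. Section \ref{sec:hom} proves Theorem \ref{thm:exist} and derives the effective equation, and Section \ref{sec:flat} establishes flatness at large scales. Theorems \ref{thm:zero} and \ref{thm:positive} are proved in Section \ref{sec:proofs}. In Section \ref{sec:example} we list all entire solutions when $H$ has mean zero and depends on one variable.

\section{Gradient estimates for equations of mean curvature type}\label{sec:gradient}

For $p\in B_1$, set
\[
\nu(p)=(1-|p|^2)^{-1/2},\qquad a(p)=\nu(p)p,\qquad T_p=\big(I+\nu(p)^2p\otimes p\big)^{1/2}.
\]
The matrix $T_p$ multiplies $p$ by $\nu(p)$ and fixes $p^\perp$, and $Da(p)=\nu(p)T_p^2$. A function is called \emph{null} if it has the form $c+e\cdot x$ with $|e|=1$.

\begin{Definition}
Let $\Lambda\ge1$. A matrix field $A$ on $B_1$ is \emph{$\Lambda$-admissible} if it is the Hessian of a $C^2$ function and
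\begin{gather}
\Lambda^{-1}Da(p)\le A(p)\le\Lambda\,Da(p),\label{eq:ell}\\
\pm\big(A(p')-A(p)\big)\le\Lambda\frac{|p'-p|}{1-|p|}\,Da(p)\qquad\text{if }|p'-p|\le\frac{1-|p|}2.\label{eq:lip}
\end{gather}
We write $u\in\cS_\Lambda(\Omega)$ if $u$ is $1$-Lipschitz and $|A(Du):D^2u|\le\Lambda$ in $\Omega$ in the viscosity sense, for some $\Lambda$-admissible $A$. Only test functions with $|D\phi|<1$ at the contact point are used.
\end{Definition}

The $\Lambda$-admissible fields form a compact set under locally uniform convergence. Hence $\cS_\Lambda$ is closed under locally uniform limits. It is also invariant under translations and under $u\mapsto-u$.

Up to a change of $\Lambda$, condition \eqref{eq:lip} follows from
\begin{equation}\label{eq:third}
|\partial_\eta A(p)\,\xi\cdot\xi|\le\Lambda\,\nu(p)^2|T_p\xi|^2|T_p\eta|.
\end{equation}
Indeed, the right side is at most $\Lambda(1-|p|)^{-1}|\eta|\,Da(p)\xi\cdot\xi$, and $Da\le C\,Da(p)$ on the segment from $p$ to $p'$. A direct computation shows that $A=Da$ satisfies \eqref{eq:third}.

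We recall the standard regularity theory \cite[Chapters 8 and 9]{GT}. Suppose that a solution of \eqref{eq:main} with bounded $H$ has $|Du|\le\theta<1$ in a ball. The De Giorgi--Nash theorem, applied to difference quotients, gives interior $C^{1,\alpha}$ bounds. The Calder\'on--Zygmund theory then gives interior $W^{2,m}$ bounds for all $m<\infty$. By Bony's maximum principle \cite{Bo}, a solution in a convex open set therefore belongs to $\cS_\Lambda$, with $\Lambda=\Lambda(n,\|H\|_{L^\infty})$.

The aim of this section is the following alternative. For $A=Da$ it is essentially contained in \cite{BS}.

\begin{Proposition}\label{prop:alt}
Let $u_j\in\cS_\Lambda(B_{R_j})$ with $R_j\to\infty$, and suppose that $u_j\to u$ locally uniformly. Then either $u$ is null, or for each $R$ there is $\theta<1$ such that $|Du_j|\le\theta$ a.e.\ in $B_R$ for all large $j$.
\end{Proposition}

\begin{Lemma}\label{lem:segment}
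If $u\in\cS_\Lambda(\R^n)$ and $|u(x)-u(y)|=|x-y|$ for some $x\ne y$, then $u$ is null.
\end{Lemma}

\begin{proof}
We may assume that $u(se)=s$ for $|s|\le s_0$, where $|e|=1$. Fix $R>s_0$. We claim that $u=R$ somewhere on $\partial B_R$. Suppose not, and put
\[
\phi=r-\eps r^m,\qquad r=|x|,\quad m=1+2n\Lambda^2 .
\]
For small $\eps>0$ we have $u\le\phi$ at the origin and on $\partial B_R$, while $u>\phi$ at $s_0e$. So $u-\phi$ has a maximum in $B_R\setminus\{0\}$.

Let $d=1-|D\phi|=\eps mr^{m-1}$ and $\nu=\nu(D\phi)$, so that $\nu^2d\ge\frac12$. The eigenvalues of $Da(D\phi)$ are $\nu^3$ in the radial direction and $\nu$ in the others. By \eqref{eq:ell},
\[
A(D\phi):D^2\phi\le-\frac{\nu^3(m-1)d}{\Lambda r}+\frac{\Lambda(n-1)\nu}{r}\le-\frac{\Lambda\nu}r .
\]
For small $\eps$ this is less than $-\Lambda$ throughout $B_R\setminus\{0\}$. This contradiction proves the claim.

A point of $\partial B_R$ where $u=R$ has distance at least $R+s_0$ from $-s_0e$, so it is $Re$. Arguing in the same way for $-u$, we get $u(se)=s$ for all $s\in\R$. Now let $s\to\infty$ in $s-|x-se|\le u(x)\le-s+|x+se|$.
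\end{proof}

\begin{Lemma}\label{lem:twopoint}
There is $r_1=r_1(n,\Lambda)\in(0,\frac1{36}]$ with the following property. Let $u\in\cS_\Lambda(B_2)$ and $0<\eps\le\frac18$, and suppose that
\[
|u(x)-u(y)|\le(1-2\eps)r_1\qquad\text{whenever }|x|\le1,\ |x-y|=r_1 .
\]
Then $|u(y)-u(0)|\le(1-\eps)|y|$ for $|y|\le r_1$.
\end{Lemma}

\begin{proof}
Let $\omega(r)=r-\eps(r+r^{3/2})$. Since $u$ may be replaced by $-u$, it suffices to show that
\[
u(y)-u(x)-\omega(|x-y|)-\eps|x|^2\le0\qquad\text{for }|x|\le1,\ |x-y|\le r_1 .
\]
Suppose that the left side has a positive maximum at $(x,y)$. Then $r=|x-y|>0$, and $r<r_1$ by the hypothesis. As $u$ is $1$-Lipschitz, $|x|^2<r+r^{3/2}\le2r$. So the maximum is interior. Set
\[
e=\frac{y-x}r,\qquad p=\omega'(r)e,\qquad p'=p-2\eps x,\qquad\nu=\nu(p).
\]
Then
\[
\eps\le1-|p|\le3\eps,\qquad\tfrac16\le\eps\nu^2\le1,\qquad|p'-p|\le3\sqrt r\,(1-|p|).
\]
Let $Z=\omega''(r)\,e\otimes e+r^{-1}\omega'(r)(I-e\otimes e)$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} and let its parameter tend to zero. For any factorizations $A(p)=\sigma\sigma^\top$ and $A(p')=\sigma'\sigma'^\top$, this gives
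\begin{equation}\label{eq:sums}
-2\Lambda\le\tr\big((\sigma-\sigma')^\top Z(\sigma-\sigma')\big)+2\eps\tr A(p').
\end{equation}

Let $S=Da(p)^{1/2}$, and write $A(p)=SM^2S$ and $A(p')=SM'^2S$ with $M,M'$ symmetric and positive. By \eqref{eq:ell} and \eqref{eq:lip}, we have $\Lambda^{-1/2}I\le M\le\Lambda^{1/2}I$ and $|M-M'|\le C\sqrt r$. Put $f=M^{-1}e/|M^{-1}e|$, and choose
\[
\sigma=SM,\qquad\sigma'=SM'(I-2f\otimes f).
\]
Then
\[
\sigma-\sigma'=S\Big(\frac{2\,e\otimes f}{|M^{-1}e|}+O(\sqrt r)\Big),\qquad
SZS=\nu^3\omega''\,e\otimes e+\frac{\nu\omega'}r(I-e\otimes e).
\]
Only the term $O(\sqrt r)$ has a component in $e^\perp$. So for small $r_1$, the first trace in \eqref{eq:sums} is at most $\Lambda^{-1}\nu^3\omega''+C\nu$. Also $\eps\tr A(p')\le C\eps\nu^3\le C\nu$. Since $\omega''=-\frac34\eps r^{-1/2}$, we obtain
\[
-2\Lambda\le\nu\,(C-c\,r^{-1/2}),
\]
where $c,C>0$ depend only on $n$ and $\Lambda$. As $\nu\ge1$, this is false when $r_1$ is small.
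\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
The limit belongs to $\cS_\Lambda(\R^n)$. Suppose that it is not null. By Lemma \ref{lem:segment} and compactness, there is $\eps\in(0,\frac18]$ such that $|u(x)-u(y)|\le(1-3\eps)r_1$ for $|x|\le R+1$ and $|x-y|=r_1$. For large $j$, Lemma \ref{lem:twopoint} applies to $u_j$ about every point of $B_R$.
\end{proof}

\section{Homogenization in moving frames}\label{sec:hom}

In this section $H$ satisfies \eqref{eq:periodic} and $\langle H\rangle=0$. The constants $c,C>0$ depend only on $n$ and $\|H\|_{L^\infty}$.

\subsection{Frames}

A \emph{frame} is a coordinate system on $\R^{n,1}$ obtained from the original one, denoted by $E$, by an isometry that preserves the time orientation. If $F$ has coordinates $(x,t)$ and $p\in B_1$, the \emph{boosted frame} $F^p$ has coordinates $(z,s)$ given by
\begin{equation}\label{eq:boost}
x=T_p(z+sp),\qquad t=p\cdot x+s/\nu(p).
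\end{equation}
Up to a translation and an orthogonal change of $z$, every frame is $E^p$ for a unique $p$, called its \emph{velocity}. We write $d(F,F')$ for the hyperbolic distance between the unit time directions of two frames. Thus $d(F,F^p)=\operatorname{artanh}|p|$.

The graph $\Sigma$ of a $1$-Lipschitz function $u$ on $\R^n$ meets each timelike line exactly once. So in every frame $F$ it is the graph of a $1$-Lipschitz function $u_F$ on $\R^n$. The region above $\Sigma$ and locally uniform convergence do not depend on the frame. Neither does mean curvature, so $u_F\in\cS_C(\R^n)$ for all $F$ when $u$ is an entire solution. If $F$ and $F'$ have the same origin, lying on $\Sigma$, and $d(F,F')\le\frac12$, then \eqref{eq:boost} gives
\begin{equation}\label{eq:tilt}
\sup_{B_{r/2}}|u_{F'}|\le2\sup_{B_r}|u_F|+2r\,d(F,F').
\end{equation}

\begin{Lemma}\label{lem:escape}
Let $u$ be an entire solution with $u(0)=0$. If $p\to e\in\partial B_1$, then $u_{E^p}(z)\to-e\cdot z$ locally uniformly.
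\end{Lemma}

\begin{proof}
Let $e'=p/|p|$ and $t_\pm=u(\pm e')$, so that $|t_\pm|\le\max_{\partial B_1}|u|<1$. In the frame $E^p$, the points $(\pm e',t_\pm)$ have coordinates
\[
z_\pm=\nu(p)(\pm1-|p|t_\pm)e',\qquad s_\pm=\nu(p)(t_\pm\mp|p|).
\]
Thus $\pm z_\pm\cdot e'\to\infty$ and $s_\pm+z_\pm\cdot e'\to0$. The claim follows from
$s_--|z-z_-|\le u_{E^p}(z)\le s_++|z-z_+|$.
\end{proof}

In the frame $E^p$, the right side of the equation depends on $s$ as well as $z$. To remove this dependence we use the \emph{sheared variable} $y=z+sp=T_p^{-1}x$. In the coordinates $(y,s)$, the hypersurface $\Sigma$ is the graph of
\begin{equation}\label{eq:w}
w(y)=\nu(p)\big(u(T_py)-p\cdot T_py\big),\qquad\text{and}\qquad Du_{E^p}=\frac{Dw}{1-p\cdot Dw}
\end{equation}
at corresponding points. For a function $\Psi$ on $B_1$, define
\[
\Psi_p(q)=\nu(p)\,\Psi\big(p+\nu(p)^{-1}T_p^{-1}q\big)\quad\text{on the convex set }K_p=\{q:|q|<1-p\cdot q\}.
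\]
For $L(p)=\sqrt{1-|p|^2}$ we get $L_p(q)=\sqrt{(1-p\cdot q)^2-|q|^2}$. With $a_p=-DL_p$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:sheared}
\dv a_p(Dw)=H(T_py).
\end{equation}
The formula for $L_p$ also makes sense for $|p|=1$. We have
\[
Da_p(q)=L_p^{-1}(I-p\otimes p)+L_p^{-3}\,m\otimes m,\qquad m=q+(1-p\cdot q)p .
\]
This matrix is positive definite even when $|p|=1$, because then $m\cdot p=1$. Hence, for each $\theta<1$, the field $a_p$ is uniformly elliptic and has bounded derivatives on the compact set
\begin{equation}\label{eq:compact}
\{(p,q):\ |p|\le1,\ |q|\le\theta(1-p\cdot q)\}.
\end{equation}

The right side of \eqref{eq:sheared} is periodic with respect to $\Gamma=T_p^{-1}\Z^n$. Since $T_p\ge I$, this lattice has a cell of diameter at most $\sqrt n$, and the nonzero vectors of its dual have length at least $1$. So for $\Gamma$-periodic $f$,
\begin{equation}\label{eq:torus}
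\langle|f-\langle f\rangle|^2\rangle\le C\langle|Df|^2\rangle,\qquad\sup_y\int_{B_2(y)}|f|^2\le C\langle|f|^2\rangle,
\end{equation}
uniformly in $p$.

\subsection{Periodic solutions and the effective equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We begin with an a priori estimate. Let $p\in B_1$ and $|q|\le\frac14$, and put $p'=p+\nu(p)^{-1}T_p^{-1}q$. Suppose that $u$ solves \eqref{eq:main} with right side $\kappa H$, where $0\le\kappa\le1$, and that $u-p'\cdot x$ is $\Z^n$-periodic. Then $w-q\cdot y$ is $\Gamma$-periodic. Equivalently,
\[
u_{E^p}(z)-\frac{q\cdot z}{1-p\cdot q}
\]
is periodic with respect to $\{k-(q\cdot k)p:k\in\Gamma\}$. This function is $2$-Lipschitz, and the lattice has a cell of diameter at most $2\sqrt n$. So $u_{E^p}$ is within $C$ of an affine function of slope at most $\frac13$. No limit of translates of such functions is null. By Proposition \ref{prop:alt},
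\begin{equation}\label{eq:apriori}
|Du_{E^p}|\le\theta<1,\qquad\theta=\theta(n,\|H\|_{L^\infty}).
\end{equation}
By \eqref{eq:w}, the pair $(p,Dw)$ stays in the set \eqref{eq:compact}.

Now take $q=0$ and $m>n$. Consider the set of $\kappa\in[0,1]$ for which there is a solution $p\cdot x+v$ with $v$ periodic. It contains $0$. It is closed by \eqref{eq:apriori} and the $C^{1,\alpha}$ estimate. It is open by the implicit function theorem, since the linearized operator is an isomorphism between the periodic functions of mean zero in $W^{2,m}$ and in $L^m$. Thus $v_p$ exists. It is unique because $a$ is strictly monotone, and the implicit function theorem shows that it depends smoothly on $p$.

Finally, $|Dw|\le C$ and $\langle w\rangle=0$ give $|w|\le C$. Also $1-|Du_p|^2=(1-|p|^2)L_p(Dw)^2$. These are the stated bounds.
\end{proof}

For fixed $p$ and $|q|\le\frac14$, write the function \eqref{eq:w} associated with $u_{p'}$ as $q\cdot y+\chi(y,q)$. We claim that
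\begin{equation}\label{eq:chi}
\|\partial_q^k\chi(\cdot,q)\|_{C^{1,\alpha}(\R^n)}\le C,\qquad k=0,1,2,
\end{equation}
for some $\alpha>0$ independent of $p$. For $k=0$ this follows from \eqref{eq:apriori} and the De Giorgi--Nash estimate for difference quotients in \eqref{eq:sheared}. So $\mathsf A=Da_p(q+D_y\chi)$ is uniformly elliptic and bounded in $C^\alpha$. Differentiating in $q$ gives
\begin{equation}\label{eq:lincell}
\dv\big(\mathsf A(e_i+D_y\partial_{q_i}\chi)\big)=0 .
\end{equation}
The energy estimate on $\R^n/\Gamma$, then \eqref{eq:torus}, and then the interior Schauder estimate give the case $k=1$. The second derivatives solve $\dv(\mathsf AD_y\partial_q^2\chi)=\dv f$ with $f$ bounded in $C^\alpha$, so the same argument gives the case $k=2$.

Define the effective Lagrangian by
\[
\bar L(p)=\big\langle L(Du_p)-Hv_p\big\rangle .
\]
The equation for $u_p$ gives $D\bar L(p)=-\langle a(Du_p)\rangle$. Therefore
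\[
\bar a_p(q):=-D\bar L_p(q)=\langle a_p(q+D_y\chi)\rangle .
\]
By \eqref{eq:lincell}, $D\bar a_p\,\xi\cdot\xi=\langle\mathsf A(\xi+D_y\partial_\xi\chi)\cdot(\xi+D_y\partial_\xi\chi)\rangle$, where $\partial_\xi=\xi\cdot\partial_q$. With Jensen's inequality and \eqref{eq:chi}, this yields
\begin{equation}\label{eq:abar}
cI\le D\bar a_p(q)\le CI,\qquad|D^2\bar a_p(q)|\le C\qquad\text{for }p\in B_1,\ |q|\le\tfrac14 .
\end{equation}

Extend $\bar L$ to future timelike vectors by $\Phi(x,t)=t\bar L(x/t)$. For a frame $F$ and $\xi\in B_1$, let $\bar L^F(\xi)$ be the value of $\Phi$ on the vector with components $(\xi,1)$ in $F$. Set
\[
A_F=-D^2\bar L^F .
\]

\begin{Lemma}\label{lem:effective}
The fields $A_F$ are $C$-admissible for all frames $F$. Moreover,
\begin{equation}\label{eq:transform}
A_{E^p}(0)=D\bar a_p(0),\qquad A_F(p)=\nu(p)\,T_p\,A_{F^p}(0)\,T_p .
\end{equation}
\end{Lemma}

\begin{proof}
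By \eqref{eq:boost} and the homogeneity of $\Phi$,
\[
\bar L^{F^p}(\xi)=(1+p\cdot\xi)\,(\bar L^F)_p\Big(\frac{\xi}{1+p\cdot\xi}\Big).
\]
Let $Q_2$ and $Q_3$ be the quadratic and cubic Taylor terms of $(\bar L^F)_p$ at $0$. Then those of $\bar L^{F^p}$ are $Q_2$ and $Q_3-(p\cdot\xi)Q_2$. This proves \eqref{eq:transform}.

Take $F=E$ first. By \eqref{eq:abar}, we get $cI\le A_G(0)\le CI$ and $|DA_G(0)|\le C$ for $G=E^p$, and hence for every frame $G$. Now let $F$ be arbitrary and use these bounds with $G=F^p$. They give
\[
cI\le-D^2(\bar L^F)_p(0)\le CI,\qquad|D^3(\bar L^F)_p(0)|\le C .
\]
These are the conditions \eqref{eq:ell} and \eqref{eq:third} for $A_F$ at the point $p$.
\end{proof}

\subsection{A comparison principle with bounded error}

From here to the end of Section \ref{sec:flat}, $u$ is a fixed entire solution and $\Sigma$ is its graph. The next lemma requires no bound on its gradient beyond $|Du|<1$.

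\begin{Lemma}\label{lem:compare}
Let $p\in B_1$, let $w$ be given by \eqref{eq:w}, and let $B$ be a ball of radius $R$. Suppose that $\phi\in C^2(\overline B)$ satisfies
\[
|D\phi|\le\tfrac14,\quad|D^2\phi|\le\mu\le c,\quad\dv\bar a_p(D\phi)\le0\quad\text{in }B,\qquad w\le\phi\quad\text{on }\partial B .
\]
Then $w\le\phi+C(1+\mu R)$ in $B$. The corresponding lower bound holds if the last two inequalities are reversed.
\end{Lemma}

\begin{proof}
Put $\psi=\phi+\chi(y,D\phi)$. By \eqref{eq:chi}, $D\psi=D\phi+(D_y\chi)(y,D\phi)+O(\mu)$. So for small $\mu$, a ball of fixed radius about $D\psi$ lies in a set of the form \eqref{eq:compact}, with a larger fixed $\theta<1$.

Choose a H\"older continuous $\Gamma$-periodic field $b$ of mean zero with $\dv b=H(T_py)$. For each $q$, the field
\[
g(y,q)=a_p(q+D_y\chi)-b-\bar a_p(q)
\]
has zero divergence and zero mean. We use the usual flux corrector \cite{JKO}. Let $f$ be the periodic solution of $\Delta_yf=g$ with mean zero, and let $\sigma_{ij}=\partial_jf_i-\partial_if_j$. Then $\sigma$ is skew and $\partial_{y_j}\sigma_{ij}=g_i$. Since $|\partial_qg|\le C$, the inequalities \eqref{eq:torus} and interior estimates give $|\partial_q\sigma|\le C$. Now
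\[
g_i(y,D\phi)=\partial_j\big[\sigma_{ij}(y,D\phi)\big]-\partial_{q_k}\sigma_{ij}\,\phi_{kj},
\]
and the first term on the right has zero divergence. Hence, in the sense of distributions,
\begin{equation}\label{eq:perturbed}
\dv a_p(D\psi)=H(T_py)+\dv\bar a_p(D\phi)+\dv\mathcal E,\qquad|\mathcal E|\le C\mu .
\end{equation}

For $k\ge k_0=\sup|\chi|$, the function $\zeta=(w-\psi-k)_+$ vanishes on $\partial B$. Testing \eqref{eq:sheared} and \eqref{eq:perturbed} with $\zeta$, we get
\[
\int_B\big(a_p(Dw)-a_p(D\psi)\big)\cdot D\zeta\le C\mu\int_B|D\zeta| .
\]
The matrix $Da_p$ is positive on the segment from $D\psi$ to $Dw$, and uniformly positive within a fixed distance of $D\psi$. So the integrand on the left is at least $c\min\{|D\zeta|^2,|D\zeta|\}$. For small $\mu$ this is at least $2C\mu|D\zeta|-C'\mu^2$. Writing $m(k)=|\{\zeta>0\}|$, we conclude that $\int_B|D\zeta|\le C\mu\,m(k)$.

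By the Sobolev inequality, $J(k)=\int_B\zeta$ satisfies $J\le C\mu\,m^{1+1/n}$. Also $J'=-m$ a.e. Therefore $J(k_0)\le C\mu R^{n+1}$, and $(J^{1/(n+1)})'\le-c\mu^{-n/(n+1)}$ as long as $J>0$. So $J(k_0+C\mu R)=0$, which is the upper bound. The lower bound is proved in the same way.
\end{proof}

\begin{Lemma}\label{lem:flatlimit}
Let $F_j$ be frames with $A_{F_j}(0)\to A_0$. Let $h_j\to\infty$ and $h_j/R_j\to0$, and set $W_j(z)=u_{F_j}(R_jz)/h_j$. Let $P$ be a quadratic polynomial such that
\[
W_j\le P+o(1)\ \text{ uniformly in }B_\rho(z_0),\qquad W_j(z_j)\ge P(z_0)-o(1)
\]
for some $\rho>0$ and $z_j\to z_0$. Then $A_0:D^2P\ge0$. The statement with all three inequalities reversed also holds.
\end{Lemma}

\begin{proof}
Translating $u$ and $H$ does not change $\bar L$. After such translations, and orthogonal changes of $z$ that converge along a subsequence, we may assume that $F_j=E^{p_j}$. Let $w_j$ be given by \eqref{eq:w}.

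Suppose that $A_0:D^2P<0$. Choose $\kappa>0$ so small that $Q=P+\kappa(|z-z_0|^2-\rho^2/8)$ also satisfies $A_0:D^2Q<0$. On $B=B_{\rho R_j/2}(R_jz_0)$ put $\phi_j(y)=h_jQ(y/R_j)$. Then $|D\phi_j|+R_j|D^2\phi_j|\to0$. By \eqref{eq:abar} and \eqref{eq:transform}, $\dv\bar a_{p_j}(D\phi_j)<0$ for large $j$.

At points with $|s|=O(h_j)$, we have $|y-z|\le|s|=o(R_j)$. On $\partial B$ we have $Q=P+\kappa\rho^2/8$, so the point with sheared coordinates $(y,\phi_j(y))$ lies above $\Sigma$ for large $j$. That is, $w_j\le\phi_j$ on $\partial B$. Lemma \ref{lem:compare} gives $w_j\le\phi_j+C$ in $B$.

On the other hand, the point with $z=R_jz_j$ and $s=h_j(P(z_0)-\kappa\rho^2/16)$ lies below $\Sigma$. At its sheared coordinate $y_j$,
\[
w_j(y_j)-\phi_j(y_j)\ge h_j\big(\kappa\rho^2/16-o(1)\big)\to\infty .
\]
This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:blowdown}
Let $R_j\to\infty$, and let $F_j$ be frames such that $u_{F_j}(R_j\cdot)/R_j\to\bar u$ and $A_{F_j}\to A$ locally uniformly. Then $A(D\bar u):D^2\bar u=0$ in the viscosity sense.
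\end{Lemma}

\begin{proof}
Let $\phi$ touch $\bar u$ from above at a point where $p=D\phi\in B_1$. After translating the frames, we may assume that this point is $0$ and that $\bar u(0)=0$. In the frames $F_j^p$, the rescaled graphs converge to a function $\bar u'$ with $\bar u'(0)=0$. By \eqref{eq:boost}, for each $\kappa>0$,
\[
\bar u'(z)\le P(z):=\tfrac12\,\nu(p)\,T_pD^2\phi(0)T_p\,z\cdot z+\kappa|z|^2\qquad\text{near }0 .
\]
If $\eps_j\to0$ slowly enough, Lemma \ref{lem:flatlimit} applies to the frames $F_j^p$, with radii $\eps_jR_j$, heights $\eps_j^2R_j$ and $z_0=0$. Let $\kappa\to0$ and use \eqref{eq:transform}. This gives $A(p):D^2\phi(0)\ge0$. Contact from below is symmetric.
\end{proof}

\section{Flatness of entire solutions at large scales}\label{sec:flat}

The constants in this section do not depend on the frame, the scale or the base point.

\begin{Proposition}\label{prop:flat}
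There is a constant $C$ such that every point of $\Sigma$ is the origin of a frame $F$ in which
\[
|u_F(z)|\le C|z|^{1/2}\qquad\text{for all }z\in\R^n .
\]
\end{Proposition}

We first prove a H\"older estimate with an additive error. The error is small compared with the height of the graph when the graph is flat.

\begin{Lemma}\label{lem:holder}
There is $C_0$ with the following property. If $F$ is a frame, $h\ge\sqrt R$ and $|u_F|\le h$ in $B_R$, then
\[
|u_F(x)-u_F(y)|\le C_0h\Big(\frac{|x-y|}R\Big)^{1/2}+C_0^4\,\frac{h^2}R\qquad\text{for }x,y\in B_{R/2}.
\]
\end{Lemma}

\begin{proof}
Suppose that for each $j$ the estimate fails with $C_0=j$. We omit the index $j$ from $F$, $h$ and $R$. For some $x^0\in B_{R/2}$, the maximum of
\[
u_F(y)-u_F(x)-jh\Big(\frac{|x-y|}R\Big)^{1/2}-32h\,\frac{|x-x^0|^2}{R^2}
\]
over $\overline B_R\times\overline B_R$ then exceeds $j^4h^2/R$. Let it be attained at $(x,y)$, and set $r=|x-y|$. Since $u_F(y)-u_F(x)\le\min\{2h,r\}$,
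\[
|x|\le\frac{3R}4,\qquad\frac{j^4h^2}R<r<\frac{4R}{j^2}.
\]
Hence $h'=jh(r/R)^{1/2}$ satisfies $h'\ge j^3$ and $h'/r\le1/j$. On $\overline B_{1/4}$ define
\[
U_j(z)=\frac{u_F(y+rz)-u_F(y)}{h'},\qquad V_j(z)=\frac{u_F(x+rz)-u_F(x)}{h'} .
\]
Along a subsequence, $(y-x)/r\to e$ and $A_F(0)\to A_0>0$. On $B_{r/4}(x)$ the quadratic term varies by at most $Chr/R=o(h')$. So maximality gives, uniformly,
\begin{equation}\label{eq:UV}
U_j(z)-V_j(z')\le|e+z-z'|^{1/2}-1+o(1).
\end{equation}
In particular, $U_j$ is bounded above and $V_j$ is bounded below.

Pass to a subsequence along which the hypographs of $U_j$ and of $-V_j$ converge in the sense of Kuratowski. They converge to the hypographs of upper semicontinuous functions $U$ and $-V$ with values in $[-\infty,\infty)$. This means that $\limsup U_j(z_j)\le U(z)$ whenever $z_j\to z$, and that $U_j(z_j)\to U(z)$ for some such sequence; likewise for $-V$. So $U(0)\ge0\ge V(0)$, and \eqref{eq:UV} passes to the limit. By Lemma \ref{lem:flatlimit}, applied in translates of $F$,
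\[
A_0:D^2U\ge0\ge A_0:D^2V
\]
in the viscosity sense.

Let $\sigma=A_0^{1/2}$, and let $O$ be the reflection across the hyperplane orthogonal to $\sigma^{-1}e$. Then $\sigma(I-O)\zeta=\ell(\zeta)e$ for a nonzero linear function $\ell$. The functions $U(\sigma\zeta)$ and $-V(\sigma O\zeta)$ are subharmonic in $\zeta$. Averaging over a small sphere about $0$, we get
\[
0\le U(0)-V(0)\le\operatorname{avg}\big[U(\sigma\zeta)-V(\sigma O\zeta)\big]\le\operatorname{avg}\big[(1+\ell(\zeta))^{1/2}-1\big]<0
\]
by strict concavity. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:improve}
There are $\delta_0,\eta\in(0,\frac18]$ and $C_1$ with the following property. Let $F$ be a frame with origin on $\Sigma$. Suppose that $|u_F|\le h$ in $B_R$, where $\sqrt R\le h\le\delta_0R$. Then there is a frame $F'$ with the same origin such that
\[
d(F,F')\le C_1h/R,\qquad|u_{F'}|\le\eta^{3/2}h\quad\text{in }B_{\eta R}.
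\]
\end{Lemma}

\begin{proof}
Take any sequence $(F_j,h_j,R_j)$ as in the statement with $\delta_j=h_j/R_j\to0$. It suffices to prove the conclusion along a subsequence, with $\eta$ and $C_1$ independent of the sequence. Note that $h_j\ge1/\delta_j\to\infty$.

By Lemma \ref{lem:holder}, the functions $W_j=u_{F_j}(R_j\cdot)/h_j$ satisfy
\[
|W_j(z)-W_j(z')|\le C_0|z-z'|^{1/2}+C_0^4\delta_j\qquad\text{in }B_{1/2}.
\]
Along a subsequence they converge uniformly to a continuous function $W$ with $|W|\le1$ and $W(0)=0$. By Lemma \ref{lem:flatlimit}, $A_0:D^2W=0$ for a constant matrix with $cI\le A_0\le CI$. Hence $|W-\xi\cdot z|\le C_2|z|^2$ in $B_{1/4}$ for some $\xi$ with $|\xi|\le C_2$. Here $C_2$ depends only on $n$ and $\|H\|_{L^\infty}$.

Let $F_j'=F_j^{\delta_j\xi}$, with coordinates $(z',s')$. Then $s'=\nu(\delta_j\xi)(s-\delta_j\xi\cdot z)$. For large $j$, the points of $\Sigma$ with $|z'|\le\eta R_j$ have $|z|\le2\eta R_j$. So $|u_{F_j'}|\le(4C_2\eta^2+o(1))h_j$ in $B_{\eta R_j}$. It remains to take $C_1=2C_2$ and to choose $\eta$ with $8C_2\eta^{1/2}\le1$.
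\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Translate the coordinates so that the given point is the origin.

\textbf{Step 1.} We choose a frame at each scale. For $R>0$ and $p\in B_1$, let
\[
g_R(p)=\int_{\partial B_1}u_{E^p}(R\zeta)\,\zeta\,d\zeta .
\]
By Lemma \ref{lem:escape}, $g_R$ extends continuously to $\overline B_1$, with $g_R(e)=-c(n)Re$ on $\partial B_1$. By Brouwer's theorem, $g_R$ has a zero $p_R\in B_1$.

\textbf{Step 2.} We show that there are arbitrarily large radii $R_0$, and frames $G_0$ with origin $0$, such that
\begin{equation}\label{eq:start}
|u_{G_0}|\le\delta_0R_0\qquad\text{in }B_{R_0}.
\end{equation}
Let $F_R=E^{p_R}$. Along a sequence $R\to\infty$, the functions $u_{F_R}(R\,\cdot)/R$ converge to some $\bar u$, and $A_{F_R}$ converges to an admissible field $A$. By Lemma \ref{lem:blowdown}, $A(D\bar u):D^2\bar u=0$. Since $\int_{\partial B_1}\bar u(\zeta)\zeta\,d\zeta=0$, the function $\bar u$ is not null. Proposition \ref{prop:alt}, applied to the constant sequence, gives $|D\bar u|\le\theta<1$ in $B_2$. By Lemma \ref{lem:C1}, $\bar u$ is $C^1$ near $0$.

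Now boost the frames $F_R$ by $D\bar u(0)$. The new limit is $o(|z|)$ at the origin, so its absolute value is at most $\delta_0\rho/2$ in some ball $B_\rho$. This gives \eqref{eq:start} with $R_0=\rho R$.

\textbf{Step 3.} We iterate. Let $R_0\ge\delta_0^{-2}$, and set
\[
R_k=\eta^kR_0,\qquad\delta_k=\max\{\eta^{k/2}\delta_0,\ R_k^{-1/2}\}.
\]
As long as $R_k\ge\delta_0^{-2}$, we have $\sqrt{R_k}\le\delta_kR_k\le\delta_0R_k$. Also $\eta^{1/2}\delta_k\le\delta_{k+1}$. In this range of $k$, Lemma \ref{lem:improve} yields frames $G_k$ with origin $0$ such that
\[
|u_{G_k}|\le\delta_kR_k\quad\text{in }B_{R_k},\qquad d(G_k,G_{k+1})\le C_1\delta_k .
\]
Let $l$ be the first index with $R_l\le\sqrt{R_0}$. For $k\ge l$ we have $\delta_k=R_k^{-1/2}$. Summing a geometric series gives $d(G_l,G_k)\le CR_k^{-1/2}$. By \eqref{eq:tilt}, $|u_{G_l}|\le C\sqrt{R_k}$ in $B_{R_k/2}$ whenever $k\ge l$ and $R_k\ge C$. At smaller radii we use $|u_{G_l}(z)|\le|z|$. Thus
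\[
|u_{G_l}(z)|\le C|z|^{1/2}\qquad\text{for }|z|\le\tfrac12\eta\sqrt{R_0},
\]
where $C$ depends only on $\delta_0$, $\eta$ and $C_1$.

Finally, let $R_0\to\infty$. By Lemma \ref{lem:escape}, the velocities of the frames $G_l$ stay in a compact subset of $B_1$. If $p$ is one of their limit points, then $F=E^p$ has the required property.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Zero mean}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
If a frame given by Proposition \ref{prop:flat} has velocity $p$, then the blow-down of $\Sigma$ is the hyperplane $t=p\cdot x$. So $p$ is the same for all base points. Therefore
\[
|u_{E^p}(z)-u_{E^p}(z')|\le C|z-z'|^{1/2}\qquad\text{for all }z,z'\in\R^n .
\]
No limit of translates of $u_{E^p}$ is null, so $\sup|Du_{E^p}|<1$ by Proposition \ref{prop:alt}. Hence $\sup|Du|<1$.

We conclude as in \cite{MS}. For $k\in\Z^n$, the function $u(\cdot+k)-u$ is bounded and solves a linear uniformly elliptic equation in divergence form. By Moser's Harnack inequality it is constant. So $Du$ is periodic, and its mean lies in $B_1$. The uniqueness statement in Theorem \ref{thm:exist} completes the proof.
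\end{proof}

\subsection{Positive mean}

We now assume \eqref{eq:average}.

\begin{Lemma}\label{lem:time}
There is $\tau=\tau(n,r_0,\lambda,\|H\|_{L^\infty})$ with the following property. Let $u$ be $1$-Lipschitz on $\R^n$, and let $(y,t_0)\in\R^{n,1}$. Suppose that $\Omega=\{x:u(x)>t_0+|x-y|\}$ is bounded and that $u$ solves \eqref{eq:main} in $\Omega$. Then
\[
u(x)\le t_0+\sqrt{\tau^2+|x-y|^2}\qquad\text{for all }x\in\R^n .
\]
\end{Lemma}

\begin{proof}
The integrable field $K(x)=\frac{x}{n|B_1|}(|x|^{-n}-r_0^{-n})_+$ has divergence equal to the Dirac mass at $0$ minus $|B_{r_0}|^{-1}\mathbf 1_{B_{r_0}}$. So $b=K*H$ satisfies
\[
H\ge\lambda+\dv b,\qquad|b|\le\beta:=\|K\|_{L^1}\|H\|_{L^\infty}.
\]

We may assume that $\Omega\neq\emptyset$. Let $\tau_0$ be the maximum over $\overline\Omega$ of $\sqrt{(u-t_0)^2-|x-y|^2}$, attained at a point $X$ of the graph. Suppose that $\tau_0>2M$, where $M\ge8n/\lambda$. Let $Y=(y',t')$ be the point on the segment from $(y,t_0)$ to $X$ at proper time $M$ before $X$. For $\rho>0$, define
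\[
\phi_\rho(x)=t'+\sqrt{\rho^2+|x-y'|^2},\qquad J(\rho)=\int_{\R^n}(u-\phi_\rho)_+ .
\]
Thus $J(\rho)$ is the volume of the region below the graph of $u$ and above the future hyperboloid of radius $\rho$ about $Y$. This volume is the same in all frames.

Take a frame $F$ in which $Y=(0,0)$ and $X=(0,M)$. The Lipschitz bound and the definition of $\tau_0$ give
\[
M-|z|\le u_F(z)\le M-\tau_0+\sqrt{\tau_0^2+|z|^2}\le\sqrt{4M^2+|z|^2}-M .
\]
By the upper bound, the region $\{|z|<s<u_F(z)\}$ lies in $\{|z|<s<3M/2\}$. Together with the lower bound, this gives
\begin{equation}\label{eq:volumes}
J(M/4)\le C(n)M^{n+1},\qquad J(M/2)\ge c(n)M^{n+1}.
\end{equation}

Return to the original frame. We have $\dv a(D\phi_\rho)=n/\rho$ and $\partial_\rho\phi_\rho=1/\nu(D\phi_\rho)$. Moreover, for $p,p'\in B_1$,
\[
\big(a(p)-a(p')\big)\cdot(p-p')=\frac{\nu(p)+\nu(p')}2|p-p'|^2+\frac{\nu(p)-\nu(p')}2\big(|p|^2-|p'|^2\big),
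\]
and the last term is nonnegative. The function $\zeta=(u-\phi_\rho)_+$ has compact support in $\Omega$. Testing both equations with it, we obtain for a.e.\ $\rho$
\[
\Big(\lambda-\frac n\rho\Big)J(\rho)\le\int\Big(\beta|D\zeta|-\frac{\nu(D\phi_\rho)}2|D\zeta|^2\Big)\le\frac{\beta^2}2\int_{\{\zeta>0\}}\frac1{\nu(D\phi_\rho)}=-\frac{\beta^2}2J'(\rho).
\]
So $\lambda J\le-\beta^2J'$ for $\rho\ge M/4$, and $J(M/2)\le e^{-\lambda M/(4\beta^2)}J(M/4)$. This contradicts \eqref{eq:volumes} when $M$ is large in terms of $n$, $\lambda$ and $\beta$. We take $\tau=2M$ for such an $M$.
\end{proof}

For functions $f,g$ on $\R^n$, write $f\preceq g$ if
\[
f(x)\le g(y)+\sqrt{\tau^2+|x-y|^2}\qquad\text{for all }x,y\in\R^n .
\]
Taking $x=y+se$ and letting $s\to\infty$, we see that
\begin{equation}\label{eq:prec}
f\preceq g\ \Longrightarrow\ \varphi_f\ge\varphi_g,\qquad\quad f\preceq g\text{ with $f$ or $g$ null}\ \Longrightarrow\ f\le g .
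\end{equation}
For a function $\varphi$ on the sphere, let $\varphi^*(x)=\sup_e(e\cdot x-\varphi(e))$. Clearly $\varphi_u^*\le u$.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
\textbf{Step 1.} We show that every entire solution satisfies
\begin{equation}\label{eq:sandwich}
u\preceq\varphi_u^* .
\end{equation}
Let $t_0>\varphi_u^*(y)$, and suppose that $\{x:u(x)>t_0+|x-y|\}$ is unbounded. This set is star-shaped about $y$, since $u$ is $1$-Lipschitz. So for some unit vector $e$ we have $u(y+se)\ge t_0+s$ for all $s\ge0$. Letting $s\to\infty$ in $u(x)\ge t_0+s-|x-y-se|$, we get $u(x)\ge t_0+e\cdot(x-y)$. Then $\varphi_u^*(y)\ge t_0$, a contradiction. So the set is bounded, and Lemma \ref{lem:time} gives \eqref{eq:sandwich}.

The function $\varphi_u$ is lower semicontinuous, being a supremum of continuous functions. If it were nowhere finite, \eqref{eq:sandwich} would give $u\equiv-\infty$. If it were finite at exactly one point, $\varphi_u^*$ would be null, and \eqref{eq:prec} would give $u=\varphi_u^*$. This contradicts $|Du|<1$. So $\varphi_u$ is finite at two or more points.

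\textbf{Step 2.} We prove the order relation, which includes injectivity. It is clear that $u_1\le u_2$ implies $\varphi_{u_1}\ge\varphi_{u_2}$. Conversely, let $\varphi_{u_1}\ge\varphi_{u_2}$. Then $\varphi_{u_1}^*\le u_2$, so $u_1\preceq u_2$ by \eqref{eq:sandwich}. In particular, $m=\sup(u_1-u_2)\le\tau$.

Suppose that $m>0$, and choose $x_j$ with $(u_1-u_2)(x_j)\to m$. Along a subsequence, $u_i(x_j+\cdot)-u_2(x_j)\to w_i$ locally uniformly for $i=1,2$. Also $H(x_j+\cdot)$ converges weakly-$*$ to a function $H_\infty$ that satisfies \eqref{eq:average}. We have
\[
w_1\preceq w_2,\qquad w_1-w_2\le m=(w_1-w_2)(0).
\]
By \eqref{eq:prec}, neither $w_1$ nor $w_2$ is null. By Proposition \ref{prop:alt} and the $C^{1,\alpha}$ estimate, both are entire solutions with right side $H_\infty$. The strong maximum principle gives $w_1=w_2+m$. Then $\varphi_{w_2}-m=\varphi_{w_1}\ge\varphi_{w_2}$, so $\varphi_{w_2}\equiv+\infty$. This contradicts Step 1 for $H_\infty$.

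\textbf{Step 3.} We prove surjectivity. Let $\varphi$ be lower semicontinuous and finite at two or more points. Then $g=\varphi^*$ is finite and $1$-Lipschitz. Moreover $\varphi_g=\varphi$. Indeed, $\varphi_g\le\varphi$ by definition, and lower semicontinuity gives
\[
\varphi_g(e)\ge s-g(se)=\inf_{e'}\big(s(1-e\cdot e')+\varphi(e')\big)\to\varphi(e)\qquad\text{as }s\to\infty .
\]

We use the following theorem of Bartnik--Simon \cite[Theorem 4.1]{BS}. Suppose that $H$ is bounded in a ball, and that the boundary values have Lipschitz constant less than $1$. Then \eqref{eq:main} has a solution in the ball that attains these values continuously.

Let $u_j$ be such a solution in $B_j$ with boundary values $g_j=(1-j^{-2})g$. Extend it by $g_j$ to a $1$-Lipschitz function on $\R^n$. For each $y$, the set $\{x:u_j(x)>g_j(y)+|x-y|\}$ lies in $B_j$. So $u_j\preceq g_j$ by Lemma \ref{lem:time}. For a lower bound, let $x\in B_j$ and $\varphi(e)<\infty$, and choose $s>0$ with $x+se\in\partial B_j$. Then
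\[
u_j(x)\ge g_j(x+se)-s\ge e\cdot x-\varphi(e)-j^{-2}\big(|g(0)|+j\big).
\]
Hence a subsequence converges locally uniformly to a function $u$ with $g\le u\preceq g$. This function lies above two null functions with different gradients, so it is not null. By Proposition \ref{prop:alt} and the $C^{1,\alpha}$ estimate, it is an entire solution. Finally, $g\le u$ and \eqref{eq:prec} give $\varphi_u=\varphi_g=\varphi$.
\end{proof}

\section{An example: layered charges}\label{sec:example}

Write $x=(x_1,x')$, and let $H=b'(x_1)$ with $b$ Lipschitz and $1$-periodic. For $c_0,c_1\in\R$ and $p'\in\R^{n-1}$ with $|p'|<1$, the function
\begin{equation}\label{eq:layered}
u(x)=c_0+p'\cdot x'+\sqrt{1-|p'|^2}\int_0^{x_1}\frac{b(t)+c_1}{\sqrt{1+(b(t)+c_1)^2}}\,dt
\end{equation}
solves \eqref{eq:main}, since $a(Du)$ depends only on $x_1$ and has first component $b+c_1$. As $c_1$ runs over $\R$, the mean of the integrand runs over $(-1,1)$. So every mean slope in $B_1$ occurs. By Theorems \ref{thm:exist} and \ref{thm:zero}, formula \eqref{eq:layered} gives all entire solutions.

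Now take $b=\eps\sin2\pi x_1$, and put $\gamma=\sqrt{1+b^2}$. Differentiating the mean slope and the mean flux at $c_1=0$, $p'=0$, we find
\[
A_E(0)=\operatorname{diag}\big(\langle\gamma^{-3}\rangle^{-1},\langle\gamma\rangle,\dots,\langle\gamma\rangle\big)=I+\frac{\eps^2}4\operatorname{diag}(3,1,\dots,1)+O(\eps^4).
\]
This is not a multiple of $Da(0)=I$. So even for small smooth data, the effective equation differs from the maximal surface equation.

\appendix

\section{A regularity lemma}

\begin{Lemma}\label{lem:C1}
Let $A$ be $\Lambda$-admissible. Let $u$ be a viscosity solution of $A(Du):D^2u=0$ in $B_2$ with Lipschitz constant $\theta<1$. Then $u\in C^2(B_1)$.
\end{Lemma}

\begin{proof}
Write $A=D^2\Psi$. Multiply $\Psi$ by a cutoff equal to $1$ near $\overline B_\theta$. Then add a large multiple of a smooth convex radial function that vanishes on $\overline B_\theta$, has positive Hessian outside it, and is quadratic at infinity. We obtain a function $\widetilde\Psi$ on $\R^n$ whose Hessian is Lipschitz, bounded, uniformly positive, and equal to $A$ on $\overline B_\theta$.

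For $\eps\in\R$, let $v_\eps$ be the weak solution of
\[
\dv D\widetilde\Psi(Dv_\eps)=\eps\quad\text{in }B_1,\qquad v_\eps=u\quad\text{on }\partial B_1 .
\]
By the De Giorgi--Nash and Schauder theories, $v_\eps\in C^2(B_1)\cap C(\overline B_1)$. By uniform convexity, $v_\eps\to v_0$ in $W^{1,2}$ as $\eps\to0$.

At an interior maximum of $u-v_\eps$ we have $|Dv_\eps|\le\theta$, and hence $\eps=A(Dv_\eps):D^2v_\eps\ge0$. So $u\le v_\eps$ for $\eps<0$. Similarly, $u\ge v_\eps$ for $\eps>0$. Thus $u=v_0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{AL89} M. Avellaneda and F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 245--250.

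\bibitem{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.

\bibitem{BDP} D. Bonheure, P. d'Avenia and A. Pomponio, \emph{On the electrostatic Born--Infeld equation with extended charges}, Comm. Math. Phys. 346 (2016), 877--906.

\bibitem{BSS} F. Bonsante, A. Seppi and P. Smillie, \emph{Complete CMC hypersurfaces in Minkowski $(n+1)$-space}, arXiv:1912.05477.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A 265 (1967), 333--336.

\bibitem{BI} M. Born and L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. London Ser. A 144 (1934), 425--451.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model}, arXiv:2112.11283.

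\bibitem{CL} L. Caffarelli and Y.Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

\bibitem{Cal} E. Calabi, \emph{Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. 15 (1970), 223--230.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces}, Ann. of Math. 104 (1976), 407--419.

\bibitem{CT} H. I. Choi and A. Treibergs, \emph{Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space}, J. Differential Geom. 32 (1990), 775--817.

\bibitem{CIM} G. Cora, A. Iacopetti and L. Maniscalco, \emph{Entire spacelike radial graphs with prescribed mean curvature in the Lorentz--Minkowski space}, arXiv:2605.06409.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

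\bibitem{DM} C. De Filippis and G. Mingione, \emph{Light rays of Lorentzian graphs and the Born--Infeld model}, arXiv:2609.25449.

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{Gib} G. W. Gibbons, \emph{Born--Infeld particles and Dirichlet $p$-branes}, Nuclear Phys. B 514 (1998), 603--639.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{JLTT} T. Jin, Y.Y. Li, H. V. Tran and X. Tu, \emph{A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure}, arXiv:2511.15021.

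\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{MS} J. Moser and M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. 23 (1992), 1--20.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Tr} A. Treibergs, \emph{Entire spacelike hypersurfaces of constant mean curvature in Minkowski space}, Invent. Math. 66 (1982), 39--56.

\end{thebibliography}

\end{document}
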